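\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Cram\'er--Wold device for infinite divisibility of distributions of Hausdorff dimension\\ less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
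\maketitle

\begin{abstract}
Let $X$ be a random vector in $\bR^d$ with values in a set of Hausdorff dimension less than one. We prove that $X$ is infinitely divisible as soon as $a^TX$ is infinitely divisible for all $a\in\bN_0^d$, or for all $a$ in a set of positive Lebesgue measure. No moments are assumed, and the statement is false in dimension one. A Cram\'er--Wold device of this kind was previously known for discrete distributions. For non-negative vectors we also treat the critical dimension: the device holds whenever almost all projections are singular, in particular on sets of zero length. Finally, we determine exactly which sets of directions suffice to test infinite divisibility on $\bZ^d$ or on any other countable subgroup of $\bR^d$.
\end{abstract}

\section{Introduction}

By the theorem of Cram\'er and Wold \cite{CW}, the laws of the linear forms $a^TX$, $a\in\bR^d$, determine the law of a random vector $X$ in $\bR^d$. A property of distributions is said to admit a Cram\'er--Wold device if it passes from these linear forms to $X$ and back. Infinite divisibility does not admit one in general, as the examples of Dwass and Teicher \cite{DT} and Ibragimov \cite{Ib} show. Berger and Lindner \cite[Thm.~4.1]{BL} discovered that it does so for $\bZ^d$-valued vectors. They showed moreover that it is enough to consider $a\in\bN_0^d$, or a set of directions that is dense in an open part of the sphere, or, if the characteristic function has no zeroes, a single $a$ with rationally independent entries. Alexeev and Khartov \cite[Thm.~4]{AK} extended the device, with all $a\in\bR^d$ as test vectors, to arbitrary discrete distributions. To our knowledge this is the widest class treated so far.

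The aim of this paper is to find out how far the device reaches beyond discrete distributions. Our main result, Theorem \ref{thm-main}, establishes it for every distribution that is concentrated on a set of Hausdorff dimension less than one. Any set of directions whose closure has positive surface measure may be used. The bound on the dimension is best possible, since there is a counterexample on a parabola. In the critical dimension the natural hypothesis is that almost all projections be singular. In Theorem \ref{thm-crit} we prove the device under this hypothesis for all $[0,\infty)^d$-valued vectors and for two further classes. Whether singularity of the projections suffices without any side condition is left open. For $\bZ^d$-valued vectors, Theorem \ref{thm-discrete} replaces the sufficient conditions on the directions in \cite{BL} by one that is necessary and sufficient.

The proofs in \cite{BL} and \cite{AK} use theorems of Wiener--L\'evy type to produce a signed L\'evy measure for $X$, whose sign is then read off from a projection. For continuous singular distributions we have no such representation, and we proceed differently. For a typical $a$ one has $X=f(a^TX)$ with a Borel function $f$, and $X$ is infinitely divisible if $f$ acts additively on the jumps of $a^TX$. To obtain additivity, we add two jumps that belong to two nearby directions, in both possible orders. If $f$ is not additive, comparing the two results shows that a part of $\law(a^TX)$ is nearly translation invariant at all small scales. This cannot happen in dimension less than one. In the critical case an infinitesimal version of this comparison is combined with Alberti's rank-one theorem.

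Section \ref{S2} fixes the notation, and Section \ref{S3} contains the additivity criterion. The main theorem is proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} deal with the critical dimension and with discrete distributions, respectively.

\section{Notation and preliminaries}\label{S2}

Throughout, $d\geq 2$ and all measures are Borel measures. The law of $X$ is $\law(X)$. For a finite complex measure $\xi$ we write $\|\xi\|$ for its total variation norm and $\widehat\xi(z)=\int\re^{\ri z^Tx}\,\xi(\di x)$ for its Fourier transform. If $\xi$ lives on $\bR^d$, its \emph{projection} $\xi_a$ is its image under $x\mapsto a^Tx$. The word \emph{singular} refers to Lebesgue measure and does not exclude atoms. The Lebesgue measure of $T\subset\bR$ is $|T|$, the closed ball with centre $x\in\bR^d$ and radius $r$ is $B(x,r)$, and $I(y,r)=[y-r,y+r]$ for $y\in\bR$.

Our reference for infinitely divisible distributions is Sato \cite{Sato}. For a distribution $\mu$ on $\bR^d$ put
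$$D(\mu)=\{a\in\bR^d:\mu_a\text{ is infinitely divisible}\},$$
and for $a\in D(\mu)$ let $\nu_a$ be the L\'evy measure of $\mu_a$. The set $D(\mu)$ is a closed cone by \cite[Lem.~7.8]{Sato}. In particular, it contains $[0,\infty)^d$ if it contains $\bN_0^d$. By \cite[Thm.~8.7]{Sato}, $a\mapsto\int h\,\di\nu_a$ is continuous on $D(\mu)$ for every bounded continuous $h$ that vanishes near $0$. Hence $(\nu_a)$ is a \emph{Borel family}, by which we mean that $a\mapsto\nu_a(B)$ is Borel for every Borel set $B$. Densities of one Borel family of finite measures with respect to another will always be chosen jointly Borel, as limits of ratios over dyadic intervals. Note also that a singular infinitely divisible law on $\bR$ has no Gaussian part.

We need three standard facts about a finite measure $m$ on $\bR$, see Mattila \cite[Chs.~2 and 6]{Mattila}.
\begin{enumerate}
\item[(M1)] There is an absolute constant $C_0$ such that, for every finite measure $m'$ and every $t>0$,
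$$m\{y: m'(I(y,R))>t\,m(I(y,R))\text{ for some }R>0\}\leq C_0\|m'\|/t.$$
\item[(M2)] If $m$ is concentrated on a set of Hausdorff dimension less than $\gamma$, then $\limsup_{r\downarrow0}r^{-\gamma}m(I(y,r))=\infty$ for $m$-a.e.\ $y$.
\item[(M3)] The set of all $y$ with $2^nm(I(y,2^{-n}))\to\infty$ is a Lebesgue null set. If $m$ is singular, then $m$ is concentrated on this set.
\end{enumerate}

\section{A criterion for infinite divisibility in terms of one projection}\label{S3}

We first show that a typical singular projection loses no information. This is due to Bara\'nski, Gutman and \'Spiewak \cite{BGS} for measures on sets of zero length, and to Tasso \cite[Thm.~1.2]{Tasso} in general. The case needed here has a short proof, which we include.

\begin{lemma}\label{lem-inj}
Let $X$ have distribution $\mu$ on $\bR^d$. For Lebesgue-a.e.\ $a$ such that $\mu_a$ is singular, there is a Borel function $f_a:\bR\to\bR^d$ with $X=f_a(a^TX)$ almost surely.
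\end{lemma}

\begin{proof}
Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to disjoint closed balls $B'$ and $B''$ with rational centres and radii, and put
$$H(a,y)=\liminf_{n\to\infty}2^n\mu''_a(I(y,2^{-n})).$$
Fix $R>0$. Uniformly in $x\in B'$ and $x'\in B''$, the set of $a\in B(0,R)$ with $|a^T(x-x')|\leq2^{-n}$ has volume $O(2^{-n})$. So $\int_{B(0,R)}H(a,a^Tx)\,\di a<\infty$ for $x\in B'$, by Fatou's lemma. By Fubini's theorem, $\mu'_a$ is concentrated on $\{H(a,\cdot)<\infty\}$ for a.e.\ $a$. If $\mu_a$ is singular, then $\mu''_a$ is concentrated on the complement of this set by (M3), and therefore
$$\bP(X\in B'\mid a^TX)\,\bP(X\in B''\mid a^TX)=0\quad\text{a.s.}$$
There are only countably many pairs $(B',B'')$. Thus, for a.e.\ $a$ with $\mu_a$ singular, the conditional law of $X$ given $a^TX$ is almost surely a point mass.
\end{proof}

The next lemma is an instance of the Mecke formula for Poisson processes.

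\begin{lemma}\label{lem-ac}
Let $\rho$ be an infinitely divisible law on $\bR$ with L\'evy measure $\nu$. If $\nu(B)<\infty$ and $n\in\bN$, then $\rho*(\nu|_B)^{*n}$ has a $\rho$-density that lies in $L^p(\rho)$ for all $p<\infty$. Consequently, $\xi*\zeta\ll\rho$ for all finite measures $\xi\ll\rho$ and $\zeta\ll\nu$.
\end{lemma}

\begin{proof}
We may assume $\nu(B)>0$. Then $\rho$ is the law of $Y=Y_0+U_1+\dots+U_N$, where all variables on the right are independent, $N$ is Poisson with mean $\nu(B)$, and the $U_j$ have law $\nu|_B/\nu(B)$. Summing over the values of $N$ gives
$$\bE[N(N-1)\cdots(N-n+1)\,h(Y)]=\int h\,\di\big(\rho*(\nu|_B)^{*n}\big)$$
for Borel $h\geq0$. The density is therefore $\bE[N(N-1)\cdots(N-n+1)\mid Y=\cdot\,]$, which has all moments. The last assertion follows from the case $n=1$, since $\nu$ is $\sigma$-finite.
\end{proof}

For a function $f$ on $\bR$ write
$$\Delta f(y,u,u')=f(y)-f(y+u)-f(y+u')+f(y+u+u').$$
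A square integrable Poisson functional whose second differences vanish belongs, up to a constant, to the first chaos, see \cite[Ch.~18]{LP}. Our criterion is a version of this fact without integrability assumptions.

\begin{proposition}\label{prop-add}
Let $Y$ have an infinitely divisible law $\rho$ on $\bR$ with L\'evy measure $\nu$ and without Gaussian part. If $f:\bR\to\bR^d$ is Borel and $\Delta f=0$ holds $\rho\otimes\nu\otimes\nu$-a.e., then $f(Y)$ is infinitely divisible.
\end{proposition}

\begin{proof}
By the L\'evy--It\^o decomposition we may take $Y=\sum_{k\geq1}(S_k-c_k)$ with constants $c_k$ and independent compound Poisson variables $S_k$, where $S_k$ collects the jumps $u$ with $1/k<|u|\leq1/(k-1)$. Fix $n$ and put $V_n=S_1+\dots+S_n$ and $Y_n=Y-V_n$. Then $Y_n$ is a function of $(S_k)_{k>n}$. Write $V_n=U_1+\dots+U_N$ as a sum of its jumps. Since $\bP(N=0)>0$, we have $\law(Y_n)\ll\rho$. Lemma \ref{lem-ac} now shows that, conditionally on $N$,
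\begin{equation}\label{eq-steps}
\law(Y_n+U_1+\dots+U_{j-1},\,U_j)\ll\rho\otimes\nu,\qquad 1\leq j\leq N.
\end{equation}

Let $h$ be a Borel function with $h(y+u')=h(y)$ for $\rho\otimes\nu$-a.e.\ $(y,u')$. By \eqref{eq-steps}, $h(Y)=h(Y_n)$ a.s.\ for every $n$, so $h(Y)$ is a.s.\ constant by Kolmogorov's zero-one law. For $\nu$-a.e.\ $u$ this applies to $h=f(\cdot+u)-f$. Hence there is a Borel function $\psi$ such that $f(y+u)-f(y)=\psi(u)$ for $\rho\otimes\nu$-a.e.\ $(y,u)$. Using \eqref{eq-steps} again we obtain
$$f(Y)=f(Y_n)+W_n\quad\text{a.s.},\qquad W_n:=\psi(U_1)+\dots+\psi(U_N),$$
and $W_n$ is compound Poisson or zero.

Let $Y_n'$ be a copy of $Y_n$ independent of everything else. Then
$$f(Y_n)-f(Y_n')=f(Y_n+V_n)-f(Y_n'+V_n)\quad\text{a.s.}$$
As $f(Y)$ is a function of $(S_k)_{k\ge1}$, there are Borel functions $F_n$ such that $f(Y_n+V_n)-F_n(S_1,\dots,S_n)\to0$ in probability. The law of this difference does not change when $Y_n$ is replaced by $Y_n'$. It follows that $f(Y_n)-f(Y_n')\to0$ in probability, and by Fubini's theorem there are constants $b_n\in\bR^d$ with $f(Y_n)-b_n\to0$ in probability. Thus $f(Y)$ is the limit in probability of the infinitely divisible vectors $W_n+b_n$.
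\end{proof}

\begin{corollary}\label{cor-double}
Let $\mu$ be a distribution on $\bR^d$. If the set of all $a\in D(\mu)$ for which $\mu_a*\mu_a$ is singular has positive Lebesgue measure, then $\mu$ is infinitely divisible.
\end{corollary}

\begin{proof}
For such $a$, $\mu_a$ is singular as well. Lemma \ref{lem-inj}, applied to $\mu$ and to $\mu*\mu$, gives one such $a$ and Borel functions $f,F$ such that $f$ maps $\mu_a$ to $\mu$ and $f(y)+f(y')=F(y+y')$ for $\mu_a\otimes\mu_a$-a.e.\ $(y,y')$. By Lemma \ref{lem-ac},
\begin{align*}
f(y+u+u')+f(y')&=f(y+u')+f(y'+u),\\
f(y+u)+f(y')&=f(y)+f(y'+u)
\end{align*}
for $\mu_a\otimes\mu_a\otimes\nu_a\otimes\nu_a$-a.e.\ $(y,y',u,u')$. Subtraction gives $\Delta f=0$ a.e., and Proposition \ref{prop-add} applies.
\end{proof}

The dimension of $\mu*\mu$ may exceed that of $\mu$, so this corollary does not yield the main theorem. The argument of the next section uses only measures that are absolutely continuous with respect to $\mu$ itself, up to translation.

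\section{A Cram\'er--Wold device in dimension less than one}\label{S4}

Consider a line of directions $a(\theta)=a_0+\theta v$, where $a_0,v\in\bR^d$, and abbreviate $\xi_{a(\theta)}$ to $\xi_\theta$. As $\theta$ varies, the projection of a point $x$ moves with velocity $v^Tx$. The following proposition says that, below dimension one, convolution has to respect these velocities. Only measurability in $\theta$ is required of the convolution factors $\alpha_\theta$ and $\beta_\theta$. They are not assumed to be projections of measures on $\bR^d$.

\begin{proposition}\label{prop-key}
For every $\gamma\in(0,1)$ there is $\eta\in(0,1/6]$ with the following property. Let $a(\theta)=a_0+\theta v$, let $\sigma^1,\dots,\sigma^4$ be probability measures and $\lambda$ a finite measure on $\bR^d$, and let $\Theta\subset\bR$ be a Borel set with $|\Theta|>0$. Let $(\alpha_\theta)_{\theta\in\Theta}$ and $(\beta_\theta)_{\theta\in\Theta}$ be Borel families of probability measures on $\bR$, let $\varphi:\Theta\times\bR^d\to[0,\infty)$ be Borel, and put $\varepsilon_\theta=(\varphi(\theta,\cdot)\lambda)_\theta$. Assume that
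\begin{enumerate}
\item[(a)] $|v^Tx-1|\leq\eta$ for $\sigma^1$-a.e.\ $x$, and $|v^Tx|\leq\eta$ for $\sigma^i$-a.e.\ $x$ if $i=2,3,4$;
\item[(b)] for each $\theta\in\Theta$ we have $\|\varepsilon_\theta\|\leq\eta$ and $\varphi(\theta,\cdot)\in L^p(\lambda)$ for all $p<\infty$;
\item[(c)] for each $\theta\in\Theta$, the measure $\varepsilon_\theta$ dominates the total variation measure of each of
\begin{equation}\label{eq-four}
\alpha_\theta*\sigma^1_\theta-\sigma^2_\theta,\quad
\beta_\theta*\sigma^1_\theta-\sigma^3_\theta,\quad
\beta_\theta*\sigma^2_\theta-\sigma^4_\theta,\quad
\alpha_\theta*\sigma^3_\theta-\sigma^4_\theta.
\end{equation}
\end{enumerate}
Then $\sigma^4$ is not concentrated on a set of Hausdorff dimension less than $\gamma$.
\end{proposition}

\begin{proof}
Suppose that (a)--(c) hold for some $\eta\leq1/6$ and that $\sigma^4$ is concentrated on such a set. We shall derive $1\leq C(\gamma)\eta^{1-\gamma}$ with a constant that depends on $\gamma$ only. This proves the proposition.

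\emph{Step 1: a maximal function for the errors.} Fix $p=p(\gamma)<\infty$ with $q:=1-1/p>\gamma$. After shrinking $\Theta$ we may assume that $\Theta$ is bounded and that $\varphi$, extended by zero, lies in $L^{2p}(\di\theta\otimes\lambda)$. For $\delta_0>0$ let
$$\varphi^*(\theta,x)=\sup_{0<\delta<\delta_0}\Big(\frac1{2\delta}\int_{\theta-\delta}^{\theta+\delta}\varphi(t,x)^p\,\di t\Big)^{1/p}.$$
This function lies in $L^{2p}(\di\theta\otimes\lambda)$ by the Hardy--Littlewood maximal theorem, and it decreases to $\varphi$ a.e.\ as $\delta_0\downarrow0$. We can therefore fix $\delta_0$ so that $\int_\Theta\int\varphi^*\,\di\lambda\,\di\theta\leq2\eta|\Theta|$. The measures
$$\varepsilon^*_\theta=\varepsilon_\theta+(\alpha_\theta+\beta_\theta)*(\varphi^*(\theta,\cdot)\lambda)_\theta$$
then satisfy $\int_\Theta\|\varepsilon^*_\theta\|\,\di\theta\leq5\eta|\Theta|$. With $K=10C_0$, let $\Theta_x$ be the set of all $\theta\in\Theta$ such that
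\begin{equation}\label{eq-good}
\varepsilon_\theta^*\big(I(a(\theta)^Tx,R)\big)\leq K\eta\,\sigma^4_\theta\big(I(a(\theta)^Tx,R)\big)\quad\text{for all }R>0.
\end{equation}
By (M1) and Fubini's theorem, $\int|\Theta_x|\,\sigma^4(\di x)\geq|\Theta|/2>0$.

\emph{Step 2: choice of a point and a scale.} Property (M2) applies to every $\sigma^4_\theta$. By Fubini's theorem and Lebesgue's density theorem we can thus find $x$ with $|v^Tx|\leq\eta$ and a density point $\theta_0$ of $\Theta_x$ such that
$$\limsup_{R\downarrow0}R^{-\gamma}m(I(y,R))=\infty,\qquad\text{where }m:=\sigma^4_{\theta_0},\quad y:=a(\theta_0)^Tx.$$
The function $R\mapsto R^{-\gamma}m(I(y,R))$ is upper semicontinuous and at most $R^{-\gamma}$. It attains its maximum over $[r_0,\infty)$ at some $r$, and $r\to0$ as $r_0\to0$. Hence there are arbitrarily small $r>0$ for which
\begin{equation}\label{eq-record}
M:=m(I(y,r))>0,\qquad m(I(y,R))\leq(R/r)^\gamma M\quad\text{for all }R\geq r.
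\end{equation}
We fix such an $r$, so small that $\delta:=r/\eta<\delta_0$ and that $T:=\Theta_x\cap[\theta_0,\theta_0+\delta]$ satisfies $|T|\geq\delta/2$. Note that $6r\leq\delta$.

For $|s-t|\leq\delta$, every positive measure $\xi$ on $\bR$ and every interval $I(z,R)$, assumption (a) gives
\begin{align}
(\xi*\sigma^i_t)(I(z,R))&\leq(\xi*\sigma^i_s)(I(z,R+r)),\qquad i=2,3,4,\label{eq-move1}\\
(\xi*\sigma^1_t)(I(z,R))&\leq(\xi*\sigma^1_s)(I(z+s-t,R+r)).\label{eq-move2}
\end{align}
For $\theta\in T$ we have $|a(\theta)^Tx-y|\leq r$. So \eqref{eq-good}, \eqref{eq-move1} and \eqref{eq-record} yield
\begin{equation}\label{eq-err}
\varepsilon^*_\theta(I(y,R))\leq K\eta\,m(I(y,R+3r))\leq K\eta\,(2R/r)^\gamma M,\qquad\theta\in T,\ R\geq\delta.
\end{equation}

\emph{Step 3: exchanging the two convolutions.} Let $s,t\in T$, $y'=y+s-t$ and $J=I(y,2\delta)$. Using \eqref{eq-move1} and (c) alternately, we find
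\begin{align*}
M\leq\sigma^4_s(I(y,2r))&\leq(\alpha_s*\sigma^3_s)(I(y,2r))+\varepsilon_s(J)\\
&\leq(\alpha_s*\sigma^3_t)(I(y,3r))+\varepsilon_s(J)\\
&\leq(\alpha_s*\beta_t*\sigma^1_t)(I(y,3r))+(\alpha_s*\varepsilon_t)(J)+\varepsilon_s(J).
\end{align*}
We now apply \eqref{eq-move2} and absorb the two factors in the opposite order:
\begin{align*}
(\alpha_s*\beta_t*\sigma^1_t)(I(y,3r))&\leq(\beta_t*\alpha_s*\sigma^1_s)(I(y',4r))\\
&\leq(\beta_t*\sigma^2_s)(I(y',4r))+(\beta_t*\varepsilon_s)(J)\\
&\leq(\beta_t*\sigma^2_t)(I(y',5r))+(\beta_t*\varepsilon_s)(J)\\
&\leq\sigma^4_t(I(y',5r))+\varepsilon_t(J)+(\beta_t*\varepsilon_s)(J).
\end{align*}
One more application of \eqref{eq-move1} gives
\begin{equation}\label{eq-chain}
M\leq m(I(y+s-t,6r))+\varepsilon_s(J)+\varepsilon_t(J)+(\alpha_s*\varepsilon_t)(J)+(\beta_t*\varepsilon_s)(J).
\end{equation}

\emph{Step 4: averaging over $(s,t)\in T^2$.} For fixed $t$, Fubini's theorem and \eqref{eq-record} show that
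$$\frac1{|T|}\int_Tm(I(y+s-t,6r))\,\di s\leq\frac2\delta\cdot12r\cdot m(J)\leq48\,\eta^{1-\gamma}M.$$
By \eqref{eq-err}, each of $\varepsilon_s(J)$ and $\varepsilon_t(J)$ is at most $4K\eta^{1-\gamma}M$.

For the fourth term in \eqref{eq-chain} we fix $s$ and write
$$\frac1{|T|}\int_T(\alpha_s*\varepsilon_t)(J)\,\di t=\iint\Big(\frac1{|T|}\int_{T(x',u)}\varphi(t,x')\,\di t\Big)\lambda(\di x')\,\alpha_s(\di u),$$
where $T(x',u)=\{t\in T:a(t)^Tx'+u\in J\}$. Let $j\geq0$ be the least integer with $|v^Tx'|\leq2^j$. Then $|T(x',u)|\leq8\delta2^{-j}$, and $T(x',u)$ is empty unless $a(s)^Tx'+u\in I(y,2^{j+2}\delta)$. Since $T\subset[s-\delta,s+\delta]$, H\"older's inequality bounds the bracket by
$$\frac2\delta\,(2\delta)^{1/p}\varphi^*(s,x')\,(8\delta2^{-j})^q\leq16\cdot2^{-jq}\varphi^*(s,x').$$
By the definition of $\varepsilon^*_s$ and by \eqref{eq-err},
\begin{align*}
\frac1{|T|}\int_T(\alpha_s*\varepsilon_t)(J)\,\di t&\leq16\sum_{j\geq0}2^{-jq}\varepsilon^*_s(I(y,2^{j+2}\delta))\\
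&\leq128K\eta^{1-\gamma}M\sum_{j\geq0}2^{-j(q-\gamma)}.
\end{align*}
The series converges because $q>\gamma$. The last term in \eqref{eq-chain} is treated in the same way, with $t$ fixed and $s$ averaged. Altogether $M\leq C(\gamma)\eta^{1-\gamma}M$, as claimed.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm-main}
Let $X$ be an $\bR^d$-valued random vector whose distribution $\mu$ is concentrated on a Borel set of Hausdorff dimension less than one. The following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is infinitely divisible.
\item[(ii)] $a^TX$ is infinitely divisible for every $a\in\bR^d$.
\item[(iii)] $a^TX$ is infinitely divisible for every $a\in\bN_0^d$.
\item[(iv)] $a^TX$ is infinitely divisible for every $a$ in some set $A\subset\bR^d\setminus\{0\}$ for which the closure of $\{a/|a|:a\in A\}$ has positive surface measure in the unit sphere.
\item[(v)] $a^TX$ is infinitely divisible for every $a$ in some set of positive Lebesgue measure.
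\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and (iv) implies (v) because $D(\mu)$ is a closed cone. Assume that (v) holds and (i) fails. Choose $\gamma<1$ larger than the dimension of a set that carries $\mu$, take $\eta$ from Proposition \ref{prop-key}, and put $\eta'=\eta/24$. We shall construct a configuration that this proposition excludes.

Call $(x_1,\dots,x_4)\in(\bQ^d)^4$ \emph{admissible} if $w:=x_1-x_2-x_3+x_4\neq0$, and associate with it the balls $B_i=B(x_i,\eta|w|)$. For each of these countably many balls with $\mu(B_i)>0$, fix a countable set $\mathcal M(B_i)$ of probability measures on $B_i$ with bounded $\mu$-densities that is dense, in total variation, among all probability measures $\sigma\ll\mu$ on $B_i$.

\emph{Step 1: localisation for a fixed direction.} All projections of $\mu$ are singular. By Lemma \ref{lem-inj}, for a.e.\ $a\in D(\mu)$ there is $f=f_a$ with $X=f(a^TX)$ a.s. Fix such an $a$. By Proposition \ref{prop-add}, $\Delta f\neq0$ on a set of positive $\mu_a\otimes\nu_a\otimes\nu_a$-measure. The countably many products $B_1\times\dots\times B_4$ cover all quadruples whose alternating sum $x_1-x_2-x_3+x_4$ is non-zero. So for some admissible quadruple the set
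$$S=\big\{(y,u,u'):\big(f(y),f(y+u),f(y+u'),f(y+u+u')\big)\in B_1\times\dots\times B_4\big\}$$
has positive measure. By martingale convergence there are dyadic intervals $D_0,D_1,D_2$, with $D_1$ and $D_2$ bounded away from $0$, such that the normalised restrictions
$$\tau=\frac{\mu_a|_{D_0}}{\mu_a(D_0)},\qquad\alpha_a=\frac{\nu_a|_{D_1}}{\nu_a(D_1)},\qquad\beta_a=\frac{\nu_a|_{D_2}}{\nu_a(D_2)}$$
are defined and satisfy $(\tau\otimes\alpha_a\otimes\beta_a)(S)>1-\eta'$. Put
$$\tau^1=\tau,\quad\tau^2=\tau*\alpha_a,\quad\tau^3=\tau*\beta_a,\quad\tau^4=\tau*\alpha_a*\beta_a.$$
By Lemma \ref{lem-ac}, $\tau^i=h_i\mu_a$ with densities $h_i$. The image of $\tau^i$ under $f$ is $h_i(a^Tx)\,\mu(\di x)$. This measure has projection $\tau^i$ and gives mass greater than $1-\eta'$ to $B_i$. Conditioning on $B_i$ changes it by less than $2\eta'$ in norm, so there is $\sigma^i\in\mathcal M(B_i)$ with $\|\sigma^i_a-\tau^i\|\leq3\eta'$. Hence each of
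\begin{equation}\label{eq-four-a}
\alpha_a*\sigma^1_a-\sigma^2_a,\quad\beta_a*\sigma^1_a-\sigma^3_a,\quad\beta_a*\sigma^2_a-\sigma^4_a,\quad\alpha_a*\sigma^3_a-\sigma^4_a
\end{equation}
has norm at most $6\eta'=\eta/4$.

\emph{Step 2: one choice for many directions.} There are only countably many choices of $x_1,\dots,x_4$, $D_1,D_2$ and $\sigma^1,\dots,\sigma^4$. For each choice, consider the set of all $a\in D(\mu)$ such that $\nu_a(D_1)\nu_a(D_2)>0$ and the measures \eqref{eq-four-a} have norm at most $\eta/4$. These sets are Borel, and by Step 1 they cover almost all of $D(\mu)$. We fix a choice for which the set has positive Lebesgue measure, and put $v=w/|w|^2$. By Fubini's theorem there is $a_0$ such that $a(\theta)=a_0+\theta v$ belongs to this set for all $\theta$ in a Borel set $\Theta$ with $|\Theta|>0$.

The $\sigma^i_a$ are bounded by a multiple of $\mu_a$. By Lemma \ref{lem-ac}, the total variation measures of the four differences \eqref{eq-four-a} at $a=a(\theta)$ are therefore of the form $k_j(\theta,\cdot)\mu_\theta$, $j=1,\dots,4$, with Borel functions $k_j$ such that $k_j(\theta,\cdot)\in L^p(\mu_\theta)$ for all $p<\infty$. They are the projections of the measures
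$$\zeta^{j,\theta}(\di x)=k_j(\theta,a(\theta)^Tx)\,\mu(\di x).$$

\emph{Step 3: centring.} Translate $\sigma^i$ by $-x_i$ for $i=2,3,4$, and $\sigma^1$ by $x_4-x_2-x_3$. The new $\sigma^1$ is concentrated on $B(w,\eta|w|)$ and the other three measures on $B(0,\eta|w|)$, so condition (a) of Proposition \ref{prop-key} holds. Let $\alpha_\theta$ be the translate of $\alpha_{a(\theta)}$ by $a(\theta)^T(x_3-x_4)$, and $\beta_\theta$ the translate of $\beta_{a(\theta)}$ by $a(\theta)^T(x_2-x_4)$. Then the $j$-th measure in \eqref{eq-four} is the $j$-th measure in \eqref{eq-four-a} translated by $a(\theta)^Tz_j$, where
$$(z_1,z_2,z_3,z_4)=(-x_2,-x_3,-x_4,-x_4).$$
Conditions (b) and (c) thus hold if $\lambda=\sum_j\delta_{z_j}*\mu$ and $\varphi(\theta,\cdot)$ is the $\lambda$-density of $\sum_j\delta_{z_j}*\zeta^{j,\theta}$. But $\sigma^4$ is absolutely continuous with respect to a translate of $\mu$, so it is concentrated on a set of dimension less than $\gamma$. This contradicts Proposition \ref{prop-key}.
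\end{proof}

\begin{remark}\label{rem-sharp}
(a) The theorem fails in Hausdorff dimension one, even for non-negative vectors with all moments. Let $Z$ be standard normal and
$$X=\big((Z-1)^2,(Z+1)^2,0,\dots,0\big)^T.$$
Each $a^TX$ is a polynomial of degree at most two in $Z$. It is thus normal, constant, or an affine image of a non-central $\chi^2$-variable. A non-central $\chi^2$-law is the convolution of a gamma law with a (possibly trivial) compound Poisson law, so (ii) holds. On the other hand, $X$ lives on a parabola. If $\law(X)=\rho*\rho$, then two distinct points $x,x'$ in the support of $\rho$ would give three collinear points $2x$, $x+x'$, $2x'$ on this parabola, which is impossible. This is a non-central variant of the Wishart example in \cite{DT}. Quadratic examples of this kind are classical, see also Shanbhag \cite{Sh}.

(b) The class in the theorem contains all discrete distributions, and also many continuous infinitely divisible ones. For instance, let $N_1,N_2,\dots$ be independent Poisson variables with mean one and let $x_k\in\bR^d$ with $|x_k|=2^{-k^2}$. Then $\sum_kN_kx_k$ has no atoms by \cite[Thm.~27.4]{Sato}, and it lives on a set of dimension zero because $N_k\leq k$ eventually.
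\end{remark}

\section{The critical dimension}\label{S5}

A singular measure of dimension one can be nearly translation invariant at all small scales, so the proof of Proposition \ref{prop-key} does not extend to $\gamma=1$. We use instead the rank-one theorem of Alberti \cite{Al}, in the following form given by De Philippis and Rindler \cite[Cor.~1.13]{DPR}.
\begin{enumerate}
\item[(R)] Let $\Xi$ be a finite $\bR^{2\times2}$-valued measure on an open subset of $\bR^2$ such that the distributional divergence of each row is a finite measure. Then $\di\Xi/\di|\Xi|$ has rank at most one almost everywhere with respect to the singular part of $|\Xi|$.
\end{enumerate}

\begin{theorem}\label{thm-crit}
Let $X$ be an $\bR^d$-valued random vector with distribution $\mu$. Suppose that $\mu_a$ is infinitely divisible for all $a\in\bN_0^d$ and singular for Lebesgue-a.e.\ $a\in(0,\infty)^d$. Then $\mu$ is infinitely divisible in each of the following cases:
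\begin{enumerate}
\item[(a)] $X$ takes values in $[0,\infty)^d$.
\item[(b)] $\bE|X|<\infty$, and $\int_{[-1,1]}|u|\,\nu_a(\di u)<\infty$ for all $a\in(0,\infty)^d$.
\item[(c)] $\mu$ has an atom.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $(0,\infty)^d\subset D(\mu)$. In case (c), each $\mu_a$ with $a\in D(\mu)$ is a shifted compound Poisson law or a point mass by \cite[Thm.~27.4]{Sato}. So $\mu_a*\mu_a$ is absolutely continuous with respect to a translate of $\mu_a$, and Corollary \ref{cor-double} applies. We treat the other two cases together. Let $c=1$ in case (a) and $c=0$ in case (b), and put
$$m_a(\di y)=\re^{-cy}\mu_a(\di y),\qquad\kappa_a(\di u)=\re^{-cu}\nu_a(\di u).$$

\emph{Step 1: uniform bounds.} We claim that there are an open cube $U$ with compact closure in $(0,\infty)^d$, a constant $C$ and numbers $b_a\in\bR$ such that, for $a\in U$,
\begin{equation}\label{eq-LK}
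\widehat m_a(t)=m_a(\bR)\exp\Big\{\ri b_at+\int(\re^{\ri tu}-1)\,\kappa_a(\di u)\Big\},\qquad\int|u|\,\kappa_a(\di u)\leq C.
\end{equation}
In case (a), $\mu_a$ is the law of a subordinator at time one \cite[Thm.~24.11]{Sato}. This gives the formula, and any cube will do because
$$\int u\re^{-u}\,\nu_a(\di u)\leq\int(1-\re^{-u})\,\nu_a(\di u)\leq-\log\bE\,\re^{-a^TX}.$$
In case (b), the function $a\mapsto\int|u|\,\nu_a(\di u)$ is lower semicontinuous, and it is finite by \cite[Cor.~25.8]{Sato}. By Baire's theorem it is bounded by some $C$ on some cube $U$. For a.e.\ $a\in U$ there is no Gaussian part, so $|\widehat\mu(ta)|\geq\re^{-C|t|}$ for all $t$. By continuity this bound holds for all $a\in U$. It excludes a Gaussian part, and \eqref{eq-LK} follows.

\emph{Step 2: a supply of measures.} For a finitely supported function $k:\bR\to\bZ$ let $\deg k=\sum_sk(s)$ and
$$\Phi_k(a,t)=\prod_s\widehat m_a(t+s)^{k(s)}.$$
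Write $\one_s$ for the indicator function of $\{s\}$. If $\deg k=0$, then $q_k(u):=\sum_sk(s)\re^{\ri su}$ is bounded by a multiple of $|u|$. By \eqref{eq-LK}, $\Phi_k(a,\cdot)$ is then the Fourier transform of the finite complex measure
$$\Gamma^k_a=\re^{\ri b_a\sum_ssk(s)}\sum_{n\geq0}\frac{(q_k\kappa_a)^{*n}}{n!}.$$
If $\deg k=1$, it is the Fourier transform of $\Gamma^k_a:=\Gamma_a^{k-\one_0}*m_a$, and $\Gamma^k_a\ll m_a$ by Lemma \ref{lem-ac}. For fixed $k$ the norms of these measures are bounded on $U$. Since their Fourier transforms are continuous in $a$, they form Borel families.

Fix a vector $v$ of the canonical basis of $\bR^d$, and let $G_a$ be the image of $(v^Tx)\re^{-ca^Tx}\mu(\di x)$ under $x\mapsto a^Tx$. In both cases $\|G_a\|$ is bounded on $U$, and the derivative of $\widehat m_a(t)$ with respect to $a$ in direction $v$ equals $(\ri t-c)\widehat G_a(t)$. Write $G_a=g_am_a$. For a.e.\ $a\in U$ we have $g_a=v^Tf_a$ with $f_a$ from Lemma \ref{lem-inj}. For $\deg k=1$ the product rule gives
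\begin{equation}\label{eq-flux}
\partial_v\Phi_k(a,t)=\ri t\,\widehat{F^k_a}(t)+\widehat{S^k_a}(t),
\end{equation}
where
$$F^k_a=\sum_sk(s)\,\Gamma_a^{k-\one_s}*(\re^{\ri s\cdot}G_a),\qquad S^k_a=\sum_s(\ri s-c)k(s)\,\Gamma_a^{k-\one_s}*(\re^{\ri s\cdot}G_a).$$
These measures are again absolutely continuous with respect to $m_a$, with norms bounded on $U$. The quotient
$$\widehat{F^k_a}(t)/\Phi_k(a,t)=\sum_sk(s)\,\widehat G_a(t+s)/\widehat m_a(t+s)$$
is additive in $k$. Therefore, if $\deg k=1$ and $\deg l=\deg l'=0$,
\begin{equation}\label{eq-leibniz}
F_a^k*\Gamma_a^l*\Gamma_a^{l'}-F_a^{k+l}*\Gamma_a^{l'}-F_a^{k+l'}*\Gamma_a^l+F_a^{k+l+l'}=0.
\end{equation}

\emph{Step 3: the rank-one theorem.} We show that, for each $k$ of degree one,
\begin{equation}\label{eq-rank}
F^k_a=g_a\Gamma^k_a\quad\text{for a.e. }a\in U.
\end{equation}
Take a line $a(\theta)=a_0+\theta v$ such that $m_{a(\theta)}$ is singular for a.e.\ $\theta$ in $\Theta=\{\theta:a(\theta)\in U\}$. Almost every line in direction $v$ that meets $U$ has this property. On $\Theta\times\bR$ define $\mathbf m(\di\theta,\di y)=m_{a(\theta)}(\di y)\,\di\theta$, and define $\mathbf G,\mathbf\Gamma,\mathbf F,\mathbf S$ likewise from $G_a,\Gamma^k_a,F^k_a,S^k_a$. The measure $\mathbf m$ is singular by (M3). Equation \eqref{eq-flux}, for $\one_0$ and for $k$, says that
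$$\partial_\theta\mathbf m+\partial_y\mathbf G=-c\,\mathbf G,\qquad\partial_\theta\mathbf\Gamma+\partial_y\mathbf F=\mathbf S$$
in the sense of distributions. Apply (R) to the matrix with first row $(\mathbf m,\mathbf G)$ and with second row the real part, or the imaginary part, of $(\mathbf\Gamma,\mathbf F)$. Its total variation measure is equivalent to $\mathbf m$, hence singular, and its first row has $\mathbf m$-density $(1,g_{a(\theta)}(y))$. The density of the second row is thus a multiple of this vector $\mathbf m$-a.e. This gives \eqref{eq-rank} a.e.\ on the line, and Fubini's theorem gives it a.e.\ on $U$.

\emph{Step 4: additivity.} Let $l_0=4\cdot\one_0-\one_1-\one_{-1}-\one_{\sqrt2}-\one_{-\sqrt2}$. Then
$$q_{l_0}(u)=4-2\cos u-2\cos(\sqrt2u)>0\quad\text{for }u\neq0.$$
So $P_a:=\Gamma^{l_0}_a$ is a positive measure with $P_a\geq\delta_0+q_{l_0}\kappa_a$, and in particular $\nu_a\ll P_a$. For a.e.\ $a\in U$, equation \eqref{eq-rank} holds simultaneously for all $k$ of degree one supported in $\bQ+\sqrt2\,\bZ$. Fix such an $a$. The choice $k=\one_0+2l_0$ shows that $g_a$ is integrable with respect to $m_a*P_a*P_a$. As $P_a\geq\delta_0$, it follows that each of the four terms of $\Delta g_a$ is integrable with respect to $m_a\otimes P_a\otimes P_a$.

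For rational $s_1,s_2,s_3$ take $k=\one_{s_1}$, $l=l_0(\cdot-s_2)$ and $l'=l_0(\cdot-s_3)$. Then $\Gamma^k_a=\re^{\ri s_1\cdot}m_a$, $\Gamma^l_a=\re^{\ri s_2\cdot}P_a$ and $\Gamma^{l'}_a=\re^{\ri s_3\cdot}P_a$. Inserting \eqref{eq-rank} into \eqref{eq-leibniz} and taking the total mass, we get
$$\int\Delta g_a(y,u,u')\,\re^{\ri(s_1y+s_2u+s_3u')}\,m_a(\di y)\,P_a(\di u)\,P_a(\di u')=0.$$
By the uniqueness theorem for Fourier transforms, $\Delta g_a=0$ a.e.\ with respect to $m_a\otimes P_a\otimes P_a$, and hence with respect to $\mu_a\otimes\nu_a\otimes\nu_a$. Letting $v$ run through the canonical basis, we obtain $\Delta f_a=0$ a.e.\ for a.e.\ $a\in U$. Proposition \ref{prop-add} completes the proof.
\end{proof}

\begin{remark}
(a) Almost all projections of $\mu$ are singular if $\mu$ is concentrated on a set of zero length, i.e.\ of zero one-dimensional Hausdorff measure. By the Besicovitch--Federer projection theorem \cite[Thm.~18.1]{Mattila}, the same is true for purely unrectifiable sets of $\sigma$-finite length. For non-negative vectors the device therefore holds on all these sets, whereas by Remark \ref{rem-sharp} it fails on a smooth curve.

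(b) We do not know whether the side conditions (a)--(c) of Theorem \ref{thm-crit} can be omitted altogether. Conditions (a) and (b) serve to make $G_a$ and $\Gamma^k_a$ finite measures with locally bounded norms. By Corollary \ref{cor-double}, no side condition is needed if the projections of $\mu*\mu$ are singular.
\end{remark}

\section{The sets of test directions for discrete distributions}\label{S6}

For discrete distributions much smaller sets of directions suffice, and they can be described completely. The necessity part of the next proof uses the classical signed measures whose projections vanish in finitely many given directions, known in tomography as switching components; see R\'enyi \cite{Re} and Heppes \cite{He} for the corresponding uniqueness problem.

\begin{theorem}\label{thm-discrete}
Let $G\neq\{0\}$ be a countable subgroup of $\bR^d$ and let $A\subset\bR^d$. The following are equivalent:
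\begin{enumerate}
\item[(i)] Every $G$-valued random vector $X$ such that $a^TX$ is infinitely divisible for all $a\in A$ is itself infinitely divisible.
\item[(ii)] $A$ is not contained in a finite union of hyperplanes $\{a:a^Tg=0\}$ with $g\in G\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Enumerate $G\setminus\{0\}$ and choose $a_k\in A$ that is orthogonal to none of the first $k$ elements. On each finite subset of $G$ the map $x\mapsto a_k^Tx$ is injective for large $k$. Hence
\begin{equation}\label{eq-iso}
\lim_{k\to\infty}\|\xi_{a_k}\|=\|\xi\|\quad\text{for every finite signed measure $\xi$ on $G$.}
\end{equation}
Let $\mu$ be a distribution on $G$ with $A\subset D(\mu)$. Fix $n\geq2$ and a point $x_0$ with $p:=\mu(\{x_0\})>0$, and write $\mu_{a_k}=\rho_k^{*n}$. Convolution with a probability measure does not increase the largest mass of an atom, so $\rho_k^{*(n-1)}$ has an atom $t_k$ of mass at least $p$. Thus $\delta_{t_k}*\rho_k=h_k\mu_{a_k}$ with $0\leq h_k\leq1/p$. This measure is the projection in direction $a_k$ of the probability measure $h_k(a_k^Tx)\,\mu(\di x)$. Since $G$ is countable, dominated convergence shows that a subsequence of the latter measures converges in total variation to a probability measure $\sigma$ on $G$. Along this subsequence,
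\begin{equation}\label{eq-root}
\|(\sigma^{*n})_{a_k}-\delta_{nt_k}*\mu_{a_k}\|\to0.
\end{equation}
Choose a finite set $E\subset G$ with $\sigma^{*n}(G\setminus E)<p/2$. For large $k$, the measure $(\sigma^{*n})_{a_k}$ gives mass greater than $p/2$ to the point $nt_k+a_k^Tx_0$, which therefore equals $a_k^Tz$ for some $z\in E$. Along a further subsequence $z$ does not depend on $k$. With $b=z-x_0$ we have $nt_k=a_k^Tb$, and \eqref{eq-iso} and \eqref{eq-root} give $\sigma^{*n}=\delta_b*\mu$. So $\mu=(\delta_{-b/n}*\sigma)^{*n}$, which proves (i).

Now suppose that $A$ is covered by the hyperplanes orthogonal to $g_1,\dots,g_N\in G\setminus\{0\}$, where $N\geq1$, and let $H$ be the infinite group that these vectors generate. The signed measure
$$\xi=(2\delta_0-\delta_{g_1}-\delta_{-g_1})*\dots*(2\delta_0-\delta_{g_N}-\delta_{-g_N})$$
has Fourier transform $\prod_j(2-2\cos z^Tg_j)$. It is thus non-zero and symmetric, has total mass zero, and satisfies $\xi_a=0$ for all $a\in A$. Let $\rho$ be the compound Poisson law with L\'evy measure $\sum_j(\delta_{g_j}+\delta_{-g_j})$, whose set of atoms is $H$. Let $\varepsilon>0$ be maximal such that $\mu:=\rho+\varepsilon\xi$ is non-negative. Then $\mu$ is a symmetric distribution on $G$, and $\mu_a=\rho_a$ is infinitely divisible for all $a\in A$. The set of atoms of $\mu$ has a finite, non-empty complement in $H$, so it is not a group. But a symmetric discrete infinitely divisible law is compound Poisson with a symmetric discrete L\'evy measure \cite[Cor.~27.5]{Sato}, and its atoms do form a group. Hence $\mu$ is not infinitely divisible, and (i) fails.
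\end{proof}

\begin{remark}
Let $G=\bZ^d$. A single vector with rationally independent entries satisfies (ii), so the assumption of a zero-free characteristic function in \cite[Thm.~4.1(iv)]{BL} can be dropped. The vectors $(1,n,\dots,n^{d-1})^T$, with $n$ ranging over any infinite subset of $\bN$, also satisfy (ii), whereas no finite set of integer vectors does. For $d=2$, every infinite set of pairwise non-parallel vectors suffices.
\end{remark}

\end{document}
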